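\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\title{Subexponential and Quantum Exact Solutions for Last-Mile Pickup and Delivery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum reinforcement learning has been proposed for the Capacitated Pickup and Delivery Problem with Time Windows (CPDPTW), but it gives no guarantee on the cost of its routes. For $n$ requests, exact dynamic programming takes about $3^n$ steps, and the known quantum speedup for programs of this kind gives $2.66^n$. We present two faster exact algorithms. Both allow any number of vehicles, unequal capacities, and hard and soft time windows, with input numbers of polylogarithmic bit length. The first is classical and runs in time $2^{o(n)}$ whenever a stop has on average at most $2^{(\log n)^{0.49}}$ admissible successors. It combines the recent subexponential algorithm for sparse constraint satisfaction with a new short certificate for pairing and precedence. The second is quantum and solves the problem on the complete graph in time $O(2.58^n)$.
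\end{abstract}

\section{Introduction}

Vehicle routing is a standard test for quantum optimization, and on-demand delivery is one of its most constrained forms. Each parcel must be collected before it is dropped off, by the same vehicle, within limits on load and time. Moosavi and Farooq \cite{mf} treat this problem, the CPDPTW, by Q-learning with a parametrized quantum circuit that has one qubit per node. On small emulated instances they report lower costs than three baselines. They give no bound on the distance from the optimum or on the time needed to reach it.

Exact methods supply such guarantees at exponential cost. Each request is waiting, on board or delivered, so dynamic programming has $3^n$ status vectors to consider \cite{psa}. The recent refutation of the Exponential Time Hypothesis (ETH) \cite{oai,ant} suggests that much less may suffice. It gives time $2^{O(M/\sqrt{\log M})}$ for sparse constraint satisfaction problems (CSPs) on $M$ bits.

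Pickup and delivery does not fit that algorithm directly. The two stops of a request may lie far apart on a route. Comparing their vehicles and positions in the obvious way takes $\Theta(\log n)$ bits per request, and passing a clock along the route takes at least as many. The resulting bound, $2^{O(n\sqrt{\log n})}$ at best, is worse than dynamic programming. A subexponential bound requires checking every constraint with $o(\sqrt{\log n})$ bits per request.

We construct such a check. The contributions are the following.
\begin{itemize}
\item An exact algorithm with running time
\[
2^{O\left(n(\log(1+D)+\log\log n)(\log\log n)^3/\sqrt{\log n}\right)}
\]
when a stop has on average $D$ admissible successors. No geometry is assumed, and neither the fleet nor the number of parcels on board is bounded.
\item A version for the complete graph that matches or improves every plan that stays close, on average, to given successor rankings, such as those of a trained policy.
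\item An $O(2.58^n)$-time quantum algorithm that finds a global optimum on any graph.
\end{itemize}
The first two results use the sparse CSP algorithm, a recent preprint result quoted as Fact~\ref{csp}. The third is independent of it. We do not obtain a subexponential global optimum on the complete graph.

\section{Literature}

Three lines of work bear on the problem. The first is quantum learning for routing. After \cite{mf}, the same authors used reinforcement learning to select quantum repair steps in a large neighbourhood search \cite{mf2}. The review \cite{lau} finds evidence for compact models in this area, but no consistent gain over strong classical neural solvers. These methods are evaluated empirically.

The second line is exact dynamic programming. Psaraftis \cite{psa} solved single-vehicle pickup and delivery in time $O(n^23^n)$. Adding a vehicle index and a clock to his state gives $3^{n+o(n)}$ for our model. Ambainis et al. \cite{amb} combined precomputed tables with nested quantum search and solved the $N$-city Travelling Salesperson Problem (TSP) in time $O^*(1.728^N)$. Grange et al. \cite{gra} extended that method to scheduling. Miyamoto \cite{miy} lowered the TSP base to $1.70961$, and Dallant \cite{dal} obtained $1.784$ for general ordering problems. With $N=2n$ stops, both of these bounds exceed $2.92^n$. The closest quantum result is due to Glos et al. \cite{glos}, who find monotone paths in the lattice $\{0,1,2\}^n$ in time about $2.66^n$. The program of Psaraftis runs on this lattice, so we take that bound as the quantum benchmark.

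The third line follows the ETH refutation. Koana, Kumabe and Nederlof \cite{kkn} gave subexponential algorithms for directed Hamiltonicity and for set cover with small sets; see also \cite{cmz}. Jabal Ameli et al. \cite{amnw} added binary weights and obtained a subexponential algorithm for TSP. These papers are the closest to our first result, and the strategy of expressing a sparse routing problem as a sparse CSP is theirs. Their theorems do not cover pairing, precedence, loads or time windows.

Several classical tools are also used below: depth counters from proof labelling schemes \cite{kkp}, samples that hit the nearest vertices of every vertex \cite{tz}, the girth argument for greedy spanners \cite{alt}, and block coding of sparse sets \cite{eli}. Generating all cycles of a graph from short ones is the idea behind short weakly fundamental cycle bases \cite{riz}. To our knowledge, no subexponential algorithm for the CPDPTW was known even on general digraphs of bounded degree.

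\section{Methodology}

We first fix the model. We then describe a certificate for feasible plans, a method for finding such certificates, and the quantum algorithm.

\subsection{Problem Description}

Request $i\in\{1,\dots,n\}$ has a pickup $p_i$, a delivery $d_i$ and a demand $q_i>0$. There are $N=2n$ stops, named $1,\dots,N$. A fleet of $K\le n$ vehicles with capacities $Q_1,\dots,Q_K$ waits at a depot $0$. The leg from $u$ to $v$ takes time $w_{uv}$, where $w_{uv}=\infty$ means that it is not admissible and $w_{00}=0$. Neither symmetry nor the triangle inequality is assumed. Stop $v$ has a due time $l_v$ and a hard window $[t_v^-,t_v^+]$, possibly $[0,\infty]$. If it follows $u$, it is served at time
\[
t_v=\max\{t_v^-,\,t_u+w_{uv}\},\qquad t_0=0.
\]

A \emph{plan} divides the stops into depot-to-depot routes, each with its own vehicle. Vehicles may stay idle. The plan is \emph{feasible} if all legs are admissible, each $p_i$ precedes $d_i$ on the same route, loads respect the capacities, and $t_v\le t_v^+$ for all $v$. As in \cite{mf}, its cost combines travel and delay:
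\begin{equation}
\alpha_1\sum_{\text{legs }uv}w_{uv}+\alpha_2\sum_v\max\{t_v-l_v,0\}.
\end{equation}

All finite input numbers are nonnegative integers of at most $(\log n)^\kappa$ bits, for a fixed $\kappa$. The times, loads and costs of plans then fit in $B$ bits, where $B\ge\log N$ is polylogarithmic. Logarithms are binary unless written $\ln$. We put $\Lambda=\log\log N$ and assume that $N$ is large.

Each stop $u$ is given an arbitrary ordered list of the other stops. Let $\rk(u,v)\ge1$ be the position of $v$ in it. The \emph{mean log-rank} of a plan is
\begin{equation}
\frac1N\sum_{uv}\log\rk(u,v),
\end{equation}
where the sum is over its legs between stops. Depot legs are not counted.

Predecessors can be named almost as cheaply as successors. For each $v$, sort the other stops $u$ by increasing $\rk(u,v)$, and let $\rk'(v,u)$ be the position of $u$. Put $Z_v=\sum_{u\ne v}1/\rk(u,v)$. The first $\rk'(v,u)$ terms are each at least $1/\rk(u,v)$, so $\rk'(v,u)\le Z_v\rk(u,v)$. Also $\sum_vZ_v\le N(1+\ln N)$. By concavity of $\log(1+z)$, a plan of mean log-rank at most $h$ satisfies
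\begin{equation}
\sum_{uv}\log\rk'(v,u)\le Nh+N\log(2+\ln N).\label{rev}
\end{equation}

\subsection{Certificates for Delivery Plans}

\subsubsection{Labels and levels}
Given a set of routes, let $H$ be the directed multigraph on the stops with a \emph{route edge} for every leg between stops and a \emph{request edge} $p_i\to d_i$ for every request. Each stop meets at most three edges. Paths and distances in $H$ ignore directions.

Let $m=\lceil\log N\rceil$. In a feasible plan, give $v$ the label $\phi(v)=(\phi_0(v),\dots,\phi_m(v))$. Here $\phi_0(v)$ is the name of the first stop on its route. The other entries are the binary digits of its position on that route, counted from zero, most significant first. Every edge $e=u\to v$ then has a \emph{level} $\lambda(e)\in\{1,\dots,m\}$ such that
\begin{equation}
\phi_j(v)-\phi_j(u)=[j=\lambda(e)]\quad\text{for }0\le j\le\lambda(e),\label{lev}
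\end{equation}
where $[\cdot]$ is $1$ if its argument is true and $0$ otherwise.

A label takes $\Theta(\log N)$ bits, whereas a level takes $O(\Lambda)$. We will write down all levels, but only the labels of a small set $X$ of \emph{anchors}.

Order the edges by decreasing level, breaking ties by tail and kind, and call this order $\prec$. A \emph{bypass} of $e=u\to v$ is a path from $u$ to $v$ that uses only edges $f\prec e$ and may jump once, at no length, from an anchor $x$ to an anchor $y$. Put $\epsilon_f=1$ if the bypass traverses $f$ forwards, and $\epsilon_f=-1$ otherwise. Suppose that its edges satisfy \eqref{lev}. Their levels are at least $\lambda(e)$, so for $j\le\lambda(e)$ telescoping gives
\begin{equation}
\phi_j(v)-\phi_j(u)=\phi_j(y)-\phi_j(x)+\sum_f\epsilon_f[j=\lambda(f)].\label{tel}
\end{equation}
The anchor terms are omitted if there is no jump. Thus \eqref{lev} can be checked for $e$ from levels and anchor labels alone.

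\subsubsection{Choice of anchors}
The main step is to show that a few anchors make bypasses short on average, whatever the order. Put $T=\lceil\log^3N\rceil$.

\begin{lemma}\label{anchor}
Let $H$ be a multigraph on $N$ vertices of degree at most three, with any order $\prec$ on its edges. Let the edge lengths lie in $[1,c]$, where $c=O(\log N)$, and have sum $W$. There are a set $X$ of $O(N/\log^2N)$ anchors and a rooted spanning forest $F$ such that:
\begin{enumerate}
\item every anchor is a root, and $F$ has depth at most $T$;
\item every edge outside $F$ has a bypass of length at most $2Tc$;
\item these bypasses have total length $O(W\Lambda^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_e$ be the spanning subgraph formed by the edges before $e$. For every edge $e$ and endpoint $u$ whose component in $H_e$ has at least $T$ vertices, fix a set of $T$ vertices nearest to $u$ in $H_e$. There are at most $3N$ such sets. A sample of $\lceil(N/T)\ln(4N)\rceil$ independent uniform vertices misses each with probability at most $1/(4N)$. Hence some set $X_1$ of at most that size meets all of them.

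Let $F_0$ be the greedy forest, which contains $e$ exactly when the ends of $e$ are disconnected in $H_e$. Root its trees. Repeatedly select a deepest vertex whose remaining subtree has at least $T$ vertices, and discard that subtree. The selected set $X_2$ has size at most $N/T$, and every component of $F_0-X_2$ has fewer than $T$ vertices. Put $X=X_1\cup X_2$.

Write $H_e/X$ for $H_e$ with all anchors identified, and $\delta_e$ for distance in it. Let $F$ contain $e$ exactly when its ends are disconnected in $H_e/X$. Then $F\subseteq F_0$, and each tree of $F$ contains at most one anchor. Root the tree there, or anywhere if it has none. This proves 1).

For $e=uv\notin F$, a shortest path in $H_e/X$ is a bypass of length $\delta(e):=\delta_e(u,v)$. A component of $H_e$ with fewer than $T$ vertices has diameter at most $Tc$. If $u$ or $v$ lies in a larger component, it is within $Tc$ of $X_1$. Since $u$ and $v$ either share a component or both lie in components with anchors, $\delta(e)\le2Tc$. This proves 2).

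For 3), let $r=\lceil\log T\rceil$ and fix $s>0$. Call $e\notin F$ \emph{bad} if its length is at most $s$ and $\delta(e)>14rs$. We show that there are at most $3W/s$ bad edges.

Scan the bad edges in the order $\prec$, taking the two ends of each in turn. Assign the end $u$ of $e$ to an existing \emph{centre} $z$ with $\delta_e(u,z)\le2s$ if there is one. Otherwise make $u$ a new centre and assign it to itself. Regard edges as line segments, and give this new centre the initial piece of length $s$ of a shortest path to the other end of $e$ in $H_e/X$. The graphs $H_e/X$ only grow. If this piece met the piece of an earlier centre, that centre would be within $2s$ of $u$. The pieces are therefore disjoint, and there are at most $W/s$ centres.

Form a multigraph $J$ on the centres. It has one edge for each bad edge, joining the centres assigned to its ends. An edge of $J$ that comes before $e$ joins centres at $\delta_e$-distance at most $2s+s+2s=5s$. Hence $J$ has no cycle with at most $2r$ edges, loops and parallel pairs included. Indeed, the last edge $e$ of such a cycle would have $\delta(e)\le4s+5s(2r-1)<14rs$.

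Suppose that $J$ has more than three times as many edges as vertices. Repeatedly deleting vertices of degree at most three leaves a nonempty subgraph of minimum degree at least four. Remove its last edge, which comes from a bad edge $e=uv$. The remainder has minimum degree at least three and no cycle with at most $2r$ edges. So at least $2^r\ge T$ centres lie within $r$ steps of the centre assigned to $u$. They are all within $\delta_e$-distance $2s+5rs\le7rs$ of $u$.

If a shortest path from $u$ to one of these centres meets $X$, then $u$ is within $7rs$ of an anchor. Otherwise all these paths lie in $H_e$, and the choice of $X_1$ gives the same conclusion. The argument applies equally to $v$, so $\delta(e)\le14rs$. This contradiction proves the bound on bad edges.

At most $W/s$ edges are longer than $s$. Taking $s=x/(14r)$, we find that at most $56rW/x$ edges outside $F$ have $\delta(e)>x$. There are at most $W$ edges in all, so
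\[
\sum_{e\notin F}\delta(e)\le W+\int_1^{2Tc}\frac{56rW}{x}\,dx=O(W\Lambda^2).\qedhere
\]
\end{proof}

\subsubsection{Records, probes and tests}
A \emph{certificate} has three parts.
\begin{itemize}
\item \textit{Records:} The record $R(v)$ names the successor and predecessor of $v$ by $\rk$ and $\rk'$, or by a depot symbol. A rank $j$ is written in a self-delimiting code of $O(1+\log j)$ bits. A further field of fixed width $O(\Lambda)$ holds the levels of the edges at $v$, an optional \emph{parent edge} among them, a \emph{depth} in $\{0,\dots,T\}$, and a bit that may mark $v$ as a \emph{leader}.
\item \textit{Public string:} This lists the anchors with their labels. For each leader that is not first on its route, it also gives an \emph{entry state}: the arrival time, the load and the peak load so far.
\item \textit{Probes:} A probe from $v_0$ is a sequence $(\rho_0,a_1,\rho_1,\dots,a_t,\rho_t)$ of claimed records $\rho_j$ and directions $a_j$. A direction is successor, predecessor or request partner. Thus $v_{j-1}$, $\rho_{j-1}$ and $a_j$ determine a stop $v_j$. The probe is \emph{true} if $\rho_j=R(v_j)$ for all $j$, and its \emph{size} is $\sum_j|\rho_j|$. Each stop holds at most eight probes from itself.
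\end{itemize}

Stop $v$ performs the following polynomial-time tests. It uses only the instance, the public string, its record and its probes.

\textit{T1.} Using one-step probes, it checks that its successor and predecessor, if they are stops, point back to it. It checks that both ends of each edge at $v$ record the same level. If its predecessor is the depot, it must be a leader.

\textit{T2.} A leader probes along successors up to the next leader or the end of the route. Its \emph{segment} consists of these stops, excluding the next leader. It simulates the segment from its entry state, which is $(w_{0v},0,0)$ if $v$ is first. It rejects inadmissible legs and missed hard windows. It \emph{emits} the cost of the delays at these stops and of the legs leaving them, plus the cost of the initial depot leg if $v$ is first. If another leader follows, the resulting state must equal that leader's entry state. Otherwise $v$ also emits the peak load of the route.

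\textit{T3.} If $v$ is first and its segment is the whole route, it checks pairing and precedence directly for all stops on the route. Every other first stop must be an anchor with $\phi_0(v)=v$.

\textit{T4.} An anchor has no parent edge. If $v$ has a parent edge, the other end has smaller depth.

\textit{T5.} For each edge $e$ leaving $v$ that is the parent edge of neither end, $v$ exhibits a bypass. A bypass with a jump takes two probes, one of which begins by crossing $e$. The stop checks that the right side of \eqref{tel} equals $[j=\lambda(e)]$ for $0\le j\le\lambda(e)$.

The certificate is \emph{accepted} if all probes are true, all tests pass, and the emitted peak loads can be assigned to distinct vehicles of sufficient capacity. Its cost is the sum of the emitted costs.

\begin{lemma}\label{cert}
An accepted certificate describes a feasible plan of the same cost. Conversely, every feasible plan of mean log-rank at most $h\le\log N$ has an accepted certificate of the same cost that is \emph{small} in the following sense. The public string has $O(N/\log N)$ bits, each record has $O(\log N)$ bits, each probe has polylogarithmic size, and the records and probes have total size at most
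\begin{equation}
S=\Theta\bigl(N(h+\Lambda)\Lambda^2\bigr).\label{size}
\end{equation}
\end{lemma}

\begin{proof}
Consider an accepted certificate. By T1 the successor pointers form disjoint paths and cycles, and they define a graph $H$ with levels. We define labels in $\mathbb Z^{m+1}$ in order of increasing depth. Anchors receive their public labels, and other stops without a parent edge receive zero. A stop with parent edge $e$ receives the label for which the difference along $e$ is the unit vector in coordinate $\lambda(e)$. This is well defined by T4, and all parent edges satisfy \eqref{lev}. By T5, \eqref{tel} and induction along $\prec$, all other edges satisfy it too. The labels need not be binary.

Along every edge, therefore, $\phi_0$ is constant and the label increases lexicographically. In particular the pointers form no cycle. A request with a stop on a one-segment route is correct by T3. For any other request, both stops lie on routes whose first stops are anchors carrying their own names. Equality of $\phi_0$ puts them on the same route, and the order of the labels puts the pickup first.

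The segments partition the routes. By T2 and induction along each route, all entry states are correct. The hard windows hold, and the emitted costs and peak loads are the actual ones. The assignment to vehicles completes a feasible plan.

Conversely, take a feasible plan with its true labels and levels. Cut each route into segments of $L=\lceil B\log N\rceil$ stops, the last possibly shorter, and make their first stops leaders. At most $N/L$ entry states are published, using $O(N/\log N)$ bits.

The record lengths are now fixed. By \eqref{rev} their sum is $O(N(h+\Lambda))$. Give the edge $uv$ length $|R(u)|+|R(v)|$, so that $W=O(N(h+\Lambda))$. Lemma~\ref{anchor} supplies anchors, parent edges, depths and bypasses. To satisfy T3, include in $X$ the at most $N/L$ first stops of routes with several segments, before $F$ is formed. The proof of that lemma uses only $X\supseteq X_1\cup X_2$, and $|X|$ remains $O(N/\log^2N)$.

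Publish the true labels of the anchors. All tests pass. The one-step and segment probes have total size $O(W)$, and the bypass probes have total size $O(W\Lambda^2)$. Each probe has size $O((L+T)\log N)$.
\end{proof}

\subsection{Reduction to Sparse Constraint Satisfaction}

We use the result of \cite{oai,ant} in the form stated in \cite[Theorem 2.1]{amnw}, which follows \cite{kkn}.

\begin{fact}\label{csp}
Consider a CSP on $M$ Boolean variables. Suppose that each constraint reads at most $M^{9/10}$ variables and can be evaluated in time $M^{O(1)}$, and that the sum of the arities is $O(M)$. Its satisfiability can be decided in time $2^{O(M/\sqrt{\log M})}$.
\end{fact}

Fixing variables one at a time finds a satisfying assignment within the same bound.

\begin{lemma}\label{find}
If a small accepted certificate exists, then in time $2^{O(S\Lambda/\sqrt{\log N})}$ one can find an accepted certificate that costs no more than any small accepted one.
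\end{lemma}

\begin{proof}
Divide the stops arbitrarily into $g=\lceil N^{1/4}\rceil$ \emph{zones} of $O(N^{3/4})$ stops. Each zone will be one constraint. We first show how the zones can verify a small certificate using messages and some additional public data.

\textit{Probes.} Call a stop \emph{busy} if it occurs more than $\theta=(S/N)\log^2N$ times on probes. The number $\theta$ is polylogarithmic, and at most $N/\log^2N$ stops are busy. Publish their names and records.

A position $j\ge1$ of a probe is \emph{open} if $v_j$ is not busy. The zone of $v_0$ can check a probe with no open position by itself. Otherwise it splits the probe at a median open position $j$, into positions $0,\dots,j-1$ and $j,\dots,t$. It keeps the first part and sends the whole probe to the zone of $v_j$. That zone computes $v_j$ and takes over the second part. Both parts are treated recursively.

Each part has at most half as many open positions as the whole, so the recursion has depth $O(\Lambda)$. The parts at any one depth are disjoint pieces of the original probes. The messages therefore have total size $O(S\Lambda)$. Each occurrence of a stop is used for at most one split, so a zone receives $O(\theta N^{3/4})$ messages. It sends $O(\Lambda)$ messages for each probe that it owns or receives.

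\textit{Fleet.} Sort the vehicles by increasing capacity and divide them into $g$ consecutive blocks of size $O(N^{3/4})$. Zone $b$ manages block $b$. The \emph{home block} of a route is the first block with a vehicle large enough for it. Every vehicle in a later block is also large enough.

If a route uses its home block, the stop that emits its peak load sends its own record and probes to the manager, who recomputes that load. These messages have total size $O(S)$, and a zone receives $O(N^{3/4})$ of them. For the remaining routes, publish the number $m_{ab}$ that are emitted in zone $a$ and use block $b$. Zone $a$ checks that its remaining routes can be placed after their home blocks with these counts. Manager $b$ checks that the routes it received fit distinct vehicles of its block and leave at least $\sum_am_{ab}$ vehicles free. Both checks are bipartite matching problems. Together they imply a valid assignment of the fleet.

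\textit{Coding.} A message is a pair $(v,x)$, where $v$ is a stop of the sending zone and the nonempty string $x$ encodes the kind of message and its contents. Given the public data, its destination is a polynomial-time function of $(v,x)$. Writing $v$ explicitly costs $O(\log N)$ bits, which is $O(|x|)$ when $|x|\ge\log N$.

For a length $s<\log N$, let $U_{abs}$ be the sorted list of all pairs $(v,x)$ with $v$ in zone $a$, $|x|=s$ and destination $b$. It can be generated in polynomial time, and $\sum_{a,b}|U_{abs}|\le N2^s$. Cut it into runs of $4^s$ entries. For each run, write every message actually sent as a $1$ followed by its $2s$-bit offset, and close the run with a $0$. A message now costs $O(|x|)$ bits. The number of closing bits is at most
\[
\sum_{1\le s<\log N}\bigl(N2^{-s}+g^2\bigr)=O(N).
\]

For each ordered pair of zones, use the shorter of this encoding and the fully explicit one, with a flag bit. The total length is $O(S\Lambda)$. Comparison with the explicit encoding shows that each zone sends and receives at most $N^{3/4}(\log N)^{O(1)}$ bits.

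\textit{Constraints.} Each zone also has a private string containing its records and probes. Publish the lengths of all private and message strings, and the cost emitted by each zone. The public data have $O(N/\log N)$ bits in all, so we can enumerate them.

For each choice, form a CSP whose variables are the bits of the private and message strings. The constraint of a zone decodes the strings it reads and rejects malformed ones. It runs T1--T5 and checks its published records and cost. It performs the fleet checks. It also carries out its share of the splitting, checking that all required messages are sent and that the parts with no open position are true.

Fix $M=\Theta(S\Lambda)$ with a sufficiently large constant. Discard choices with more than $M$ variables or with an arity above $N^{9/10}$, and pad the others to $M\ge N$ variables. Each variable occurs in at most two constraints, so Fact~\ref{csp} applies.

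By the bounds above, every small accepted certificate yields a satisfiable CSP that is not discarded. Conversely, consider any satisfying assignment. Every probe handled by a zone is either checked directly or split into two shorter probes that are handled in turn. By induction on length, all probes are true. The assignment thus gives an accepted certificate with the published cost. We return one of least published cost. The total time is $2^{O(N/\log N)}\cdot2^{O(M/\sqrt{\log M})}$, as required.
\end{proof}

\begin{algorithm}[h]
\caption{Rank-guided exact search for CPDPTW}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input}: instance, successor lists, rank budget $h$
\State Fix the zones, the vehicle blocks and the bound $S$
\For{each choice of public data within the size limits}
\State Build the CSP with one constraint per zone
\State Solve it by Fact~\ref{csp} and keep the cheapest solution so far
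\EndFor
\State Read off the routes and match them to vehicles
\State \textbf{Output}: that plan, or failure if no CSP was satisfiable
\end{algorithmic}
\end{algorithm}

\subsection{Quantum Dynamic Programming}\label{qdp}

On the complete graph we follow the precompute-and-search scheme of \cite{amb}, with times enumerated in the spirit of \cite{gra}. Two features of pickup and delivery give the improvement over lattice search. A middle piece of a plan can be tabulated without knowing which stops came before it. The two end pieces can be made longer than the others, because precedence leaves fewer candidates for them.

Concatenate the routes in order of vehicle index. A \emph{state} $\sigma=(k,u,t,y)$ consists of a vehicle, a location, a time and a load. There are $2^{O(B)}=2^{o(n)}$ states. A \emph{serving move} visits a stop by an admissible leg and pays its travel and delay costs. It must respect the hard window and keep the load in $[0,Q_k]$. A \emph{closing move} requires $y=0$ and $w_{u0}<\infty$, pays $\alpha_1w_{u0}$, and leads to $(k+1,0,0,0)$.

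Feasible plans are exactly the move sequences from $\sigma_0=(1,0,0,0)$ to $\sigma_6=(K+1,0,0,0)$ that serve every stop once and each pickup before its delivery. Indeed, demands are positive, so zero load at a closing move means that no request is split between vehicles.

For a set $Y$ of stops, let $f(Y,\sigma,\sigma')$ be the least cost of a sequence from $\sigma$ to $\sigma'$ that serves exactly $Y$, with $p_i$ before $d_i$ whenever both are in $Y$. Call $Y$ a \emph{prefix set} if $d_i\in Y$ implies $p_i\in Y$, and a \emph{suffix set} if $p_i\in Y$ implies $d_i\in Y$. Removing the last move gives a recurrence for $f$ that preserves prefix sets. Removing the first move gives one that preserves suffix sets. Both terminate, since each move serves a stop or advances the vehicle index.

Fix $n_1+n_2+n_3=n$ with $n_3\le n_2$. We tabulate $f$ classically for all sets of size at most $n_2$, and for all prefix and suffix sets of size at most $n_1$. This takes $2^{o(n)}$ time per set.

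Call an ordered partition \emph{proper} if no delivery lies in an earlier part than its pickup. Cutting and joining move sequences shows that the optimum is
\begin{equation}
\min\sum_{j=1}^6f(Y_j,\sigma_{j-1},\sigma_j).\label{six}
\end{equation}
The minimum is over states $\sigma_1,\dots,\sigma_5$ and proper partitions of the stops with sizes $n_1,n_2,n_3,n_3,n_2,n_1$. Every term is in the tables. The partition is proper exactly when $P=Y_1\cup Y_2\cup Y_3$ is a prefix set and the three-part partitions of $P$ and of its complement are proper.

We enumerate the five states and the number $a$ of requests completed in $P$. For each choice we run quantum minimum finding over $P$. To evaluate $P$, we run two further minimum searches, one after the other, over the proper partitions of $P$ and of its complement.

\section{Complexity Analysis}

This section fixes the remaining parameters and proves the running times. All results are analytical, and no experiments are reported.

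\subsection{Initial Setting}

The quantum algorithm uses quantum random access memory (QRAM) with polynomial access time, as in \cite{amb,glos}. Minimum finding over $M$ values uses $O(\sqrt M)$ evaluations and succeeds with probability at least $1/2$ \cite{dh}. We repeat every search $O(n)$ times, so that the error accumulated over all $2^{O(n)}$ calls is below $1/3$. Each search domain consists of one choice per request, subject to a constant number of prescribed counts. It can therefore be indexed in polynomial time by counting completions. We take
\[
n_1=\lfloor0.558n\rfloor,\quad n_2=\lfloor0.362n\rfloor,\quad n_3=n-n_1-n_2.
\]

\subsection{Result Analysis}

\begin{theorem}\label{main}
Let an instance, successor lists and $0\le h\le\log N$ be given. Algorithm~\ref{alg} runs in time
\[
2^{O\left(n(h+\log\log n)(\log\log n)^3/\sqrt{\log n}\right)}.
\]
Every plan it returns is feasible. If feasible plans of mean log-rank at most $h$ exist, it returns a plan that costs no more than any of them.
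\end{theorem}

\begin{proof}
By Lemma~\ref{cert}, each such plan has a small accepted certificate. Lemma~\ref{find} finds an accepted certificate of no greater cost, and every accepted certificate describes a feasible plan. Substituting \eqref{size} gives the running time.
\end{proof}

\begin{corollary}\label{sparse}
If at most $DN$ legs between stops are admissible, the CPDPTW can be solved exactly within the time of Theorem~\ref{main} with $h=\log(1+D)$. This is $2^{o(n)}$ whenever
\[
\log(1+D)=o\bigl(\sqrt{\log n}/(\log\log n)^3\bigr),
\]
and in particular for $D\le2^{(\log n)^{0.49}}$.
\end{corollary}

\begin{proof}
We may assume $D\le N-1$. Put the $D_u$ admissible successors of $u$ first in its list. By concavity, every feasible plan has mean log-rank at most $N^{-1}\sum_u\log(1+D_u)\le\log(1+D)$. The algorithm therefore returns an optimum, and it fails only on infeasible instances.
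\end{proof}

For polylogarithmic $D$, the time is $2^{O(n(\log\log n)^4/\sqrt{\log n})}$. Short candidate lists are a common restriction in routing practice \cite{tv}.

Theorem~\ref{main} also gives a guarantee relative to learned policies on the complete graph. Take a feasible plan from any policy, such as that of \cite{mf}. Put its legs first in the lists and order the other legs by distance or by a fixed learned score. This plan has mean log-rank zero, so the output is never worse. With $h=2(\log n)^{0.49}$ the time is still $2^{o(n)}$. The output is then at least as good as every feasible plan that chooses among the first $2^{(\log n)^{0.49}}$ successors, apart from up to $n/(\log n)^{0.51}$ arbitrary legs.

\begin{theorem}\label{quantum}
On any graph, a bounded-error quantum algorithm with QRAM solves the CPDPTW exactly in time $O(2.58^n)$.
\end{theorem}

\begin{proof}
Correctness follows from \eqref{six}, and the plan is recovered by tracing the tables back. We bound the three contributions to the time of the algorithm in Section~\ref{qdp}.

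By the entropy bound on binomial sums, the number of sets of at most $n_2$ of the $2n$ stops is at most
\[
\bigl(0.181^{-0.181}\,0.819^{-0.819}\bigr)^{2n}<e^{0.9459n}.
\]

Prefix sets, like suffix sets, have size generating function $(1+z+z^2)^n$. Taking $z=0.48$, the number of size at most $n_1$ is at most
\[
\bigl(1.7104\cdot0.48^{-0.558}\bigr)^n<e^{0.9463n}.
\]

A prefix set $P$ of size $n$ with $a$ completed requests has $n-2a$ requests on board and $a$ untouched. The number of such sets is
\[
M_a=\frac{n!}{a!\,(n-2a)!\,a!}.
\]
Both $P$ and its complement consist of $a$ pairs and $n-2a$ single stops. Put $(x_1,x_2,x_3)=(0.54,0.37,0.09)$, and weight each stop in the part of size $n_j$ by $x_j$. The placements of a single stop have total weight $1$. The proper placements of a pair have total weight
\[
\eta=\sum_{i\le j}x_ix_j=0.7183,
\]
whichever way the three parts are ordered. Each inner search therefore has at most $M_a'=\eta^ax_1^{-n_1}x_2^{-n_2}x_3^{-n_3}$ candidates. Since $M_a\eta^a$ is a term in the expansion of $(\sqrt\eta+1+\sqrt\eta)^n$,
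\[
M_aM_a'=O\left(\left(\frac{1+2\sqrt{0.7183}}{0.54^{0.558}\,0.37^{0.362}\,0.09^{0.08}}\right)^{n}\right).
\]
The natural logarithm of this base is less than
\[
0.9915+0.3439+0.3600+0.1927=1.8881.
\]
The nested searches thus take time $2^{o(n)}\sqrt{M_aM_a'}\le2^{o(n)}e^{0.9441n}$.

Including the enumeration of states, the total is $2^{o(n)}e^{0.9463n}$. This is $O(2.58^n)$ because $\ln2.58>0.9477$.
\end{proof}

Table~\ref{tab} compares the bounds. The gain in Theorem~\ref{quantum} concerns large capacities. If only $O(1)$ parcels fit on board, classical dynamic programming already takes $2^{n+o(n)}$ time. Corollary~\ref{sparse} is subexponential for small and large capacities alike.

\begin{table}[h]
\centering
\caption{Worst-case time for an optimal plan with $n$ requests}\label{tab}
\begin{tabular}{lll}
\hline
Setting & Earlier methods & This paper\\
\hline
$D\le2^{(\log n)^{0.49}}$, classical & $2^{O(n)}$ \cite{psa} & $2^{o(n)}$\\
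Any graph, quantum & $2.66^{n+o(n)}$, via \cite{glos} & $O(2.58^n)$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

Building on the sparse CSP algorithm, we have shown that pickup and delivery with capacities and time windows can be solved exactly in subexponential time on sparse graphs. The main step replaces the route position of each stop by short edge levels, which are checked along bypasses. On arbitrary graphs, we lowered the base of the quantum running time from $2.66$ to $2.58$. Both results are asymptotic. The first bound improves on dynamic programming only for extremely large $n$, and the second needs an exponentially large QRAM.

The main open question is whether time $2^{o(n)}$ is possible on the complete graph. For TSP, sparsification lemmas close this gap \cite{kkn,amnw}, but we know of none that preserves pairing and time windows. It would also be useful to learn how far the set systems of \cite{dal,miy} can lower the quantum base when they are adapted to pairs of stops.

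\end{document}
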